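\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\G}{\mathrm{G}}
\newcommand{\Gt}{\tilde{\mathrm{G}}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Gfin}{\mathrm{G}_{\mathrm{fin}}}
\newcommand{\Gdis}{\mathrm{G}_{\mathrm{dis}}}
\newcommand{\Gall}{\mathrm{G}_{\mathrm{all}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\allowdisplaybreaks[1]

\begin{document}
\title{The Poisson Information Measure for Arbitrary Random Variables,
and When It Is Countably Additive}
\author{Claude}
\date{Autonomous unpublished manuscript}
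\maketitle

\begin{abstract}
Li's Poisson information measure represents random variables and events
as sets, and Shannon entropy as a signed measure of these sets. It is
known to be finitely additive on a field that covers the random variables
with finitely many values. We determine how far both restrictions can be
removed. First, we extend it to a field containing all random variables
and events. The extension recovers every conditional entropy, and it
recovers $I(X;Y|Z)$ whenever, at almost every outcome, $X$ or $Y$ lies at
an atom of its conditional distribution given $Z$. This is optimal for
each joint law separately: any other law with finite mutual information
leads to a contradiction in every set representation. Second, we show
that the measure is countably additive if and only if the probability
space consists of atoms, of masses $p_1\ge p_2\ge\cdots$, with
$\sum_k 2^k\min_{j\le k}p_j/\log(k-j+2)<\infty$. On all other spaces, no
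assignment of sets to random variables makes entropy a countably additive
signed measure.
\end{abstract}

\section{Introduction}

Hu \cite{hu} and Yeung \cite{yeung} showed that the entropies and mutual
informations of finitely many discrete random variables of finite entropy
are the values of a signed measure on a Venn diagram. The sets in this
diagram are formal, and they have to be rebuilt whenever a random variable
is added. It is natural to ask, in the spirit of Campbell \cite{campbell},
for one measure space that serves all the random variables on a given
probability space.

Ellerman \cite{ellerman} gave such a space for the Tsallis entropy of
order $2$. Down and Mediano \cite{down23,down24} gave one for the Shannon
entropy when the sample space is finite. Li \cite{li} treated general
probability spaces. He maps a random variable $X$ to the set $\Gt(X)$ of
tuples of outcomes on which $X$ is not constant, maps an event $E$ to the
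set $\G(E)$ of tuples in $E$, and defines a set function $\HH$ through the
arrival times of a Poisson process. The result that justifies calling
$\HH$ a measure is \cite[Proposition 8]{li}, which says that $\HH$ is
finitely additive on the field generated by the sets $\G(E)$.

This leaves two questions. The field covers the random variables with
finitely many values, and the Poisson formula cannot simply be applied to
continuous ones: if $X$ is discrete and $Y$ is continuous, it assigns the
value $H(X)$ to $\Gt(X)\cap\Gt(Y)$ even when $X$ and $Y$ are independent.
Can the measure be extended to all random variables, with the right values?
And is it countably additive? In this paper, we answer both questions
exactly.

Call a triple $(X,Y,Z)$ \emph{locally discrete} if, at almost every
outcome, at least one of $X,Y$ takes a value that has positive conditional
probability given $Z$. For example, $X$ may be the discrete input of a
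channel, with an arbitrary output $Y$ and arbitrary side information $Z$.
Our results on the first question are as follows.
\begin{itemize}
\item The measure $\HH$ has a finitely additive extension $\HH^*$ to a
field containing all random variables and events. It recovers $H(X|Z)$ for
all $X,Z$, and $I(X;Y|Z)$ and the information density for all locally
discrete triples. Its values lie in an ordered extension of the real line,
so that infinite entropies receive infinite measure and all Shannon
inequalities hold (Theorem \ref{thm:ext}).
\item No further joint law can be added. If a triple has finite
$I(X;Y|Z)$ and is not locally discrete, then no set representation of
conditional entropy gives the right mutual information to all the triples
with the same law (Theorem \ref{thm:nogo}). Thus $\HH^*$ handles
simultaneously every law that any construction could handle.
\end{itemize}
Our results on the second question are as follows (Theorem \ref{thm:ca}
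and Proposition \ref{prop:pointwise}).
\begin{itemize}
\item The measure $\HH$ is countably additive if and only if the
probability space is purely atomic and its masses $p_1\ge p_2\ge\cdots$
satisfy
\begin{equation}
\sum_{k=1}^{\infty}2^{k}\min_{1\le j\le k}\frac{p_{j}}{\log(k-j+2)}<\infty.
\label{eq:crit}
\end{equation}
The Poisson formula then defines a finite signed measure on the generated
sigma-algebra. For a geometric distribution, \eqref{eq:crit} says that the
ratio is less than $1/2$.
\item On every other space, entropy is not a countably additive signed
measure, whatever sets are assigned to the random variables.
\item The pointwise measure $\HH_u$ is countably additive on every purely
atomic space.
\end{itemize}
Table \ref{tab:summary} compares these results with \cite{li}.

\begin{table}[ht]
\centering
{\renewcommand*{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Property} & \textbf{In \cite{li}} & \textbf{In this paper}\\
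\hline\hline
Finite additivity & Events, finite random variables & Events, all random variables\\
\hline
$H(X|Z)$ as a set difference & Discrete $X,Z$ & All $X,Z$\\
\hline
$I(X;Y|Z)$ as an intersection & Discrete $X,Y,Z$ & Locally discrete triples (optimal)\\
\hline
$D_{\mathrm{KL}}(P_{X|E}\Vert P_{X|F})$, $E\subseteq F$ & Discrete $X$ & All $X$\\
\hline
Countable additivity & Not established & If and only if purely atomic and \eqref{eq:crit}\\
\hline
\end{tabular}}
\medskip
\caption{\label{tab:summary}The scope of the Poisson information measure and of its extension.}
\end{table}

\subsection*{Other Related Works}

Down and Mediano \cite{down24} approach continuous random variables through
successive refinements of finite spaces. They also showed that the cells
of a finite partition have alternating signs \cite{down23,down24}, a fact
that reappears in Proposition \ref{prop:cells}. Lang, Baudot, Quax and
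Forr\'e \cite{lang} proved a version of Hu's theorem for group-valued
functions that satisfy a chain rule on a finitely generated monoid. For
random variables of infinite entropy, the difficulty is to find such a
function. Theorem \ref{thm:nogo} shows that it may not exist.

It is familiar from the study of conditional independence that degenerate
Gaussian vectors can behave differently from discrete ones
\cite{studeny,simecek}, and we do not claim Example \ref{ex:gauss} as new.
The proof of Theorem \ref{thm:nogo} uses two axes together with the graphs
of the identity and of a shift. This configuration is a standard system of
four subspaces with nonzero defect \cite{enomoto}. We place it inside an
arbitrary joint law using Lemma \ref{lem:digits}, which is in the spirit of
Eggleston's theorem on products contained in sets of positive measure
\cite{eggleston}.

Representing set functions on infinite spaces by signed measures, under a
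bound on the total variation of the M\"obius transform, goes back to Gilboa
and Schmeidler \cite{gilboa}. Theorem \ref{thm:ca} decides when the
corresponding variation is finite for entropy.

\subsection*{Notations}

As in \cite{li}, $(\Omega,\mathcal F,\PP)$ is a Polish space with its Borel
sigma-algebra and a probability measure. Random variables take values in
Polish spaces, so each generates the same partition and sigma-algebra as a
real one. A random variable is \emph{finite} if it takes finitely many
values, and \emph{discrete} if it takes countably many. Logarithms are
natural, and $[n]=\{1,\ldots,n\}$. We write $P_{X|z}$ for the regular
conditional distribution of $X$ given $Z=z$, and
\[
p_{X|Z}(u)=P_{X|Z(u)}(\{X(u)\}),\qquad \iota_{X|Z}=-\log p_{X|Z}\in[0,\infty].
\]
These are functions on $\Omega$, defined up to null sets. We omit $Z$ when
it is constant. The conditional entropy is $H(X|Z)=\EE[\iota_{X|Z}]$. The
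conditional mutual information is $I(X;Y|Z)=D_{\mathrm{KL}}(Q\Vert Q^\circ)$,
where $Q$ is the law of $(X,Y,Z)$ and
$Q^\circ(dx,dy,dz)=P_{X|z}(dx)P_{Y|z}(dy)P_Z(dz)$. With these definitions,
$H(X|Z)=I(X;X|Z)$; see \cite{gray} for background.

\section{Poisson Information Measure}

We begin by recalling the construction in \cite{li}.

\begin{defn}[\cite{li}]
For events $E,F$, let $\G(E,F)=\bigcup_{k\ge0}E\times F^k$ and
$\G(E)=\G(E,E)$. For a random variable $X$, let
$\Gt(X)\subseteq\G(\Omega)$ be the set of tuples on whose entries $X$ is
not constant. Given $u\in\Omega$ and $\mathbf v=((v_i,t_i))_{i\ge1}$ with
$v_i\in\Omega$ and $0<t_1\le t_2\le\cdots$, put
\begin{equation}
\HH_{u;\mathbf v}(A)=\sum_{i=1}^\infty\chi_i(A)\log\frac{t_{i+1}}{t_i},
\qquad
\chi_i(A)=\sum_{S\subseteq[i]}(-1)^{|S|+1}\one\{(u,v_S)\in A\},
\label{eq:poisson}
\end{equation}
where $v_S$ lists the $v_j$, $j\in S$, in order. Let $\mathbf V$ be a
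Poisson process of rate $1$ with i.i.d.\ labels of law $\PP$, and let
$U\sim\PP$ be independent of it. The \emph{Poisson information measures}
are $\HH_u(A)=\EE[\HH_{u;\mathbf V}(A)]$ and
$\HH(A)=\EE[\HH_{U;\mathbf V}(A)]$, when these exist.
\end{defn}

Note that $\Gt((X,Y))=\Gt(X)\cup\Gt(Y)$ for all $X,Y$. We will work with
three fields of subsets of $\G(\Omega)$.

\begin{defn}
Let $\K(E,X)=\G(E,\Omega)\backslash\Gt(X)$ be the set of tuples that start
in $E$ and on which $X$ is constant. The field generated by all the sets
$\K(E,X)$ is $\Gall$. The field generated by those with $X$ discrete is
$\Gdis$. The field generated by the sets $\G(E)$ is $\Gfin$.
\end{defn}

We have $\Gt(X)=\G(\Omega)\backslash\K(\Omega,X)$, and
$\G(E,F)=\K(E,\one_F)$ for $E\subseteq F$. Hence
$\Gfin\subseteq\Gdis\subseteq\Gall$, and $\Gall$ contains the sets of all
random variables and events. Moreover,
\[
\K(E,X)\cap\K(E',X')=\K(E\cap E',(X,X')),
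\]
and $\G(\Omega)$ is itself a generator. Therefore, the indicator of a set
in $\Gall$ or $\Gdis$ is a finite linear combination of indicators of the
respective generators.

\begin{prop}\label{prop:dis}
If $\one_A=\sum_jc_j\one_{\K(E_j,X_j)}$, where the sum is finite and the
$X_j$ are discrete, then for almost every $u$,
\[
\HH_u(A)=-\sum_jc_j\one_{E_j}(u)\,\iota_{X_j}(u).
\]
\end{prop}
\begin{IEEEproof}
This is the computation in \cite[Propositions 3 and 9]{li}. We have
$\chi_i(\K(E,X))=-1$ if $u\in E$ and $X(v_l)\ne X(u)$ for all $l\le i$, and
$\chi_i(\K(E,X))=0$ otherwise. So
$\HH_{u;\mathbf v}(\K(E,X))=-\one_E(u)\log(\tau/t_1)$, where $\tau$ is the
first arrival time with $X$-value $X(u)$. For the Poisson process, $\tau$
is exponential with rate $p_X(u)>0$, so the logarithm has mean
$\iota_X(u)$. The claim follows by linearity.
\end{IEEEproof}

\section{Locally Discrete Triples}

In this section, we collect the properties of $p_{X|Z}$ that survive for
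arbitrary random variables.

\begin{lem}\label{lem:basic}
For any random variables $X,Y,Z$, the following hold at almost every $u$.
\begin{enumerate}
\item[(i)] $p_{X,Y|Z}=p_{X|Z}\,p_{Y|X,Z}$.
\item[(ii)] If $p_{X|Z}>0$, then $p_{X|Y,Z}>0$.
\item[(iii)] If $Z^{-1}(Z(u))\subseteq X^{-1}(X(u))$, then $p_{X|Z}(u)=1$.
\end{enumerate}
Moreover, on the set $\mathcal A=\{(x,y,z):P_{X|z}(\{x\})>0\}$, the law $Q$
has density $P_{X|y,z}(\{x\})/P_{X|z}(\{x\})$ with respect to $Q^\circ$.
\end{lem}
\begin{IEEEproof}
For (i), evaluate the disintegration
$P_{X,Y|z}(dx,dy)=P_{X|z}(dx)P_{Y|x,z}(dy)$ on a single point. For (iii),
note that for almost every $z$, the measure $\PP(\,\cdot\,|Z=z)$ is
concentrated on $Z^{-1}(z)$ and has image $P_{X|z}$ under $X$. If
$\psi\ge0$ is measurable and vanishes outside $\mathcal A$, then
\[
\int\psi\,dQ=\int\sum_x\psi(x,y,z)P_{X|y,z}(\{x\})\,P_{Y,Z}(dy,dz)
=\int\psi\,\frac{P_{X|y,z}(\{x\})}{P_{X|z}(\{x\})}\,dQ^\circ,
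\]
where the sum is over the countably many atoms of $P_{X|z}$. This gives
the density. It is positive $Q$-almost everywhere on $\mathcal A$, which
gives (ii).
\end{IEEEproof}

\begin{defn}
The triple $(X,Y,Z)$, or its law, is \emph{locally discrete} if
$p_{X|Z}+p_{Y|Z}>0$ almost surely. For any triple, let
\[
\bar\iota_{X;Y|Z}=\begin{cases}
\iota_{X|Z}-\iota_{X|Y,Z} & \text{if }p_{X|Z}>0,\\
\iota_{Y|Z}-\iota_{Y|X,Z} & \text{if }p_{Y|Z}>0,\\
+\infty & \text{if }p_{X|Z}=p_{Y|Z}=0.
\end{cases}
\]
\end{defn}

By Lemma \ref{lem:basic}, the first two expressions are finite, they agree
when both apply, and they equal the logarithm of the density of $Q$ with
respect to $Q^\circ$ at $(X,Y,Z)$. Since $-f\log f\le1/e$, the negative
part of $\bar\iota_{X;Y|Z}$ has mean at most $1/e$. Therefore,
\begin{equation}
\EE[\bar\iota_{X;Y|Z}]=\begin{cases}
I(X;Y|Z) & \text{if $(X,Y,Z)$ is locally discrete,}\\
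\infty & \text{otherwise.}
\end{cases}
\label{eq:mean}
\end{equation}
Also note that $\bar\iota_{X;X|Z}=\iota_{X|Z}$.

\section{Arbitrary Random Variables as Sets}

A continuous random variable has infinite entropy, and inclusion-exclusion
requires us to subtract such entropies. We therefore enlarge the range of
the measure.

\begin{defn}
An \emph{extended line} is a totally ordered real vector space
$\mathbb L$, containing $\mathbb R$ as an ordered subspace, in which each
element $a$ is real, larger than all reals, or smaller than all reals. We
write $\langle a\rangle=a$, $+\infty$ or $-\infty$ in these three cases.
\end{defn}

We can now state our first main result.

\begin{thm}\label{thm:ext}
For every probability space, there are an extended line $\mathbb L$ and a
finitely additive measure $\HH^*:\Gall\to\mathbb L$ with the following
properties.
\begin{enumerate}
\item[(a)] For $A\in\Gdis$, we have $\langle\HH^*(A)\rangle=\EE[\HH_U(A)]$
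whenever the right side exists in $[-\infty,\infty]$. In particular,
$\HH^*=\HH$ on $\Gfin$.
\item[(b)] For every event $E$ and all random variables $X,Y,Z$,
\[
\Big\langle\HH^*\Big(\big(\G(E,\Omega)\cap\Gt(X)\cap\Gt(Y)\big)\backslash\Gt(Z)\Big)\Big\rangle
=\EE[\one_E\,\bar\iota_{X;Y|Z}].
\]
\end{enumerate}
\end{thm}

The idea is to assign a substitute for self-information to each subfamily
of a finite family of random variables. We first adjoin to the subfamily
all the variables that are discrete given it, at the outcome under
consideration. Subfamilies with the same enlargement are compared through
conditional probabilities. Different enlargements are separated by a large,
strictly submodular term.

\begin{IEEEproof}
Fix a set $\cS$ of $n\ge1$ real random variables. We regard each
$S\subseteq\cS$ as a joint random variable, with $\emptyset$ being a
constant. Discard a null set so that (i)--(iii) of Lemma \ref{lem:basic}
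hold for all subsets of $\cS$.

\emph{Step 1: the substitute for self-information.} At an outcome $u$,
define
\[
\bar S=\{X\in\cS:\ p_{X|S}(u)>0\}.
\]
Then $S\subseteq\bar S$ by (iii), and $S\mapsto\bar S$ is increasing by
(ii). By (i) and (ii), we have $p_{T|S}>0$ if and only if
$T\subseteq\bar S$. Hence $g_S=\log p_{\bar S|S}$ is a measurable function
of $u$ with values in $(-\infty,0]$.

Suppose $T\subseteq\bar S$. For $X\in\overline{S\cup T}$, we have
$p_{T,X|S}=p_{T|S}\,p_{X|S\cup T}>0$, so $X\in\bar S$. Thus
$\overline{S\cup T}=\bar S$. By (i), we also have
$p_{\bar S|S}=p_{T|S}\,p_{\bar S|S\cup T}$, that is,
$g_{S\cup T}-g_S=\iota_{T|S}$.

Choose $L\geq0$ so that the event
$\Omega_\cS=\{g_S\ge-L\text{ for all }S\subseteq\cS\}$ has probability at
least $1-1/n$. Define
\begin{equation}
h_S=g_S-M2^{-|\bar S|},\qquad M=2^n(n+2L).
\label{eq:h}
\end{equation}
Since the second term depends only on $\bar S$, we have shown that
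\begin{equation}
h_{S\cup T}-h_S=\iota_{T|S}\qquad\text{whenever }p_{T|S}>0.
\label{eq:cocycle}
\end{equation}

\emph{Step 2: a real measure for the finite family.} On the field
generated by the sets $\K(E,S)$, where $E\in\mathcal F$ and
$S\subseteq\cS$, define $\mu_\cS$ by extending
\[
\mu_\cS(\K(E,S))=\EE\big[\one_{E\cap\Omega_\cS}\,(h_\emptyset-h_S)\big]
\]
linearly in the indicators. The integrand is bounded. To see that this is
well defined, suppose $\sum_jc_j\one_{\K(E_j,S_j)}=0$, and fix $u$. Let
$F_1,\ldots,F_r$ be the distinct sets among the fibers of the $S_j$ through
$u$. Let $a_l$ be the sum of $c_j\one_{E_j}(u)$ over those $j$ with fiber
$F_l$. Evaluating the relation on tuples that start with $u$ gives
\[
\sum_la_l\one\{B\subseteq F_l\}=0\qquad\text{for every finite }B\subseteq\Omega.
\]
If some $a_l$ is nonzero, take $F_l$ maximal among the fibers with nonzero
coefficient. Let $B$ consist of one point of $F_l\backslash F_{l'}$ for each
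other such fiber $F_{l'}$. This gives $a_l=0$, a contradiction. So all the
$a_l$ vanish.

If $S$ and $T$ have the same fiber through $u$, then
$p_{T|S}(u)=p_{S|T}(u)=1$ by (iii), and so
$h_S(u)=h_{S\cup T}(u)=h_T(u)$ by \eqref{eq:cocycle}. Grouping terms by
fiber, we obtain $\sum_jc_j\one_{E_j}(h_\emptyset-h_{S_j})=0$ almost surely.
Hence $\mu_\cS$ is well defined, and it is finitely additive by linearity.

\emph{Step 3: intersections.} For $R,S,T\subseteq\cS$, inclusion-exclusion
gives
\begin{equation}
\mu_\cS\Big(\big(\G(E,\Omega)\cap\Gt(S)\cap\Gt(T)\big)\backslash\Gt(R)\Big)
=\EE[\one_{E\cap\Omega_\cS}\,\Delta],
\label{eq:delta}
\end{equation}
where $\Delta=h_{R\cup S}+h_{R\cup T}-h_{R\cup S\cup T}-h_R$. If
$p_{S|R}>0$, then two applications of \eqref{eq:cocycle} give
$\Delta=\iota_{S|R}-\iota_{S|R\cup T}=\bar\iota_{S;T|R}$. By symmetry,
$\Delta=\bar\iota_{S;T|R}$ also if $p_{T|R}>0$. If both probabilities
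vanish, then $\overline{R\cup S}$ and $\overline{R\cup T}$ strictly contain
$\bar R$, and so
\[
2^{-|\overline{R\cup S}|}+2^{-|\overline{R\cup T}|}\le2^{-|\bar R|}.
\]
In this case, on $\Omega_\cS$, we have
\begin{equation}
\Delta\ge-2L+M2^{-|\overline{R\cup S\cup T}|}\ge n.
\label{eq:large}
\end{equation}

\emph{Step 4: passing to all random variables.} Direct the finite sets
$\cS$ by inclusion. Along this net, $n\to\infty$ and
$\PP(\Omega_\cS)\to1$. Every $A\in\Gall$ eventually lies in the domain of
$\mu_\cS$, and we put $\mu_\cS(A)=0$ when it does not. For measurable
$f\ge0$ and any $c>0$, we have
$\EE[\one_{\Omega_\cS}f]\ge\EE[\min(f,c)]-c/n$. Hence
$\EE[\one_{\Omega_\cS}f]\to\EE[f]$ for every $f$ whose mean exists in
$[-\infty,\infty]$.

For $A\in\Gdis$, Proposition \ref{prop:dis} and \eqref{eq:cocycle} show
that eventually $\mu_\cS(A)=\EE[\one_{\Omega_\cS}(U)\HH_U(A)]$. This
converges to the right side of (a). For the set in (b), let
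$N=\{p_{X|Z}=p_{Y|Z}=0\}$. If $\PP(E\cap N)=0$, then \eqref{eq:delta}
converges to $\EE[\one_E\,\bar\iota_{X;Y|Z}]$. Otherwise, by
\eqref{eq:large}, it is at least $-1/e+n\PP(E\cap N)-1$, which tends to
$\infty=\EE[\one_E\,\bar\iota_{X;Y|Z}]$.

Finally, take an ultrafilter $\mathcal U$ containing all the tails of the
directed set. Let $\mathbb L$ be the space of real nets, modulo those that
tend to $0$ along $\mathcal U$. Declare the class of a net to be
nonnegative if its $\mathcal U$-limit in $[-\infty,\infty]$ is nonnegative.
This is an extended line, and $\langle\,\cdot\,\rangle$ is the
$\mathcal U$-limit. Let $\HH^*(A)$ be the class of $(\mu_\cS(A))_\cS$. Then
$\HH^*$ is finitely additive, and the limits just computed give (a) and (b).
\end{IEEEproof}

The construction uses the axiom of choice, but the values in (a) and (b) do
not depend on the choices made. A real-valued measure can be obtained by
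composing $\HH^*$ with a linear projection of $\mathbb L$ onto $\mathbb R$.
This keeps all the finite values.

\begin{cor}\label{cor:dict}
For all random variables $X,Y,Z$ and all events $E\subseteq F$ with
$\PP(E)>0$,
\begin{align*}
\langle\HH^*(\Gt(X)\backslash\Gt(Z))\rangle&=H(X|Z),\\
\big\langle\HH^*\big((\Gt(X)\cap\Gt(Y)\cap\G(E))\backslash\Gt(Z)\big)\big\rangle
&\ge\PP(E)I(X;Y|Z,E)\ge0,\\
\HH^*\big(\Gt(X)\cap(\G(E,F)\backslash\G(E))\big)
&=\PP(E)D_{\mathrm{KL}}(P_{X|E}\Vert P_{X|F}).
\end{align*}
The first inequality is an equality if $(X,Y,Z)$ is locally discrete under
$\PP(\,\cdot\,|E)$. Otherwise its left side is infinite.
\end{cor}
\begin{IEEEproof}
The first line is Theorem \ref{thm:ext}(b) with $Y=X$ and $E=\Omega$. For
the second line, write $\G(E)=\G(E,\Omega)\backslash\Gt(\one_E)$, apply (b)
to the triple $(X,Y,(Z,\one_E))$, and use \eqref{eq:mean} under
$\PP(\,\cdot\,|E)$. For the third line, write
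$\G(E,F)\backslash\G(E)=(\G(E,\Omega)\cap\Gt(\one_E))\backslash\Gt(\one_F)$.
On $E$, Bayes' rule gives
$\bar\iota_{\one_E;X|\one_F}=\log(dP_{X|E}/dP_{X|F})(X)$. This density is
at most $1/\PP(E|F)$, so the value is real.
\end{IEEEproof}

\section{When Mutual Information Is Not a Set Intersection}

The measure $\HH^*$ is infinite on the intersection of two continuous
random variables, even when their mutual information is finite. One would
like a measure that gives the right value here as well. In this section, we
show that there is none.

The obstruction is an identity between sets. Take any sets
$\tilde X_1,\tilde X_2,\tilde Y_1,\tilde Y_2,\tilde Z$, and let $\tilde W$
be the union of the first four. Then
\[
\one_{\tilde W\backslash(\tilde X_i\cup\tilde Y_j\cup\tilde Z)}
-\one_{(\tilde X_i\cap\tilde Y_j)\backslash\tilde Z}
=\one_{\tilde W\backslash\tilde Z}-\one_{\tilde X_i\backslash\tilde Z}
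-\one_{\tilde Y_j\backslash\tilde Z}.
\]
No term on the right depends on both $i$ and $j$. Hence, if a finitely
additive measure gives the right values to the eight sets on the left, and
these values are finite, then with $W=(X_1,X_2,Y_1,Y_2)$,
\begin{equation}
\sum_{i,j\in\{1,2\}}(-1)^{i+j}\big(H(W|X_i,Y_j,Z)-I(X_i;Y_j|Z)\big)=0.
\label{eq:identity}
\end{equation}

\begin{example}\label{ex:gauss}
Let $X_1,Y_1$ be independent standard Gaussians, let $X_2=X_1+Y_1$ and
$Y_2=X_1-Y_1$, and let $Z$ be constant. The four conditional entropies
vanish, $I(X_1;Y_1)=I(X_2;Y_2)=0$, and
$I(X_1;Y_2)=I(X_2;Y_1)=\frac12\log2$. The left side of \eqref{eq:identity}
is $\log2$.
\end{example}

This example combines different joint laws, and it relies on their linear
structure. Our second main result is that any single law outside the scope
of Theorem \ref{thm:ext} is enough.

\begin{thm}\label{thm:nogo}
Let $(X,Y,Z)$ be a triple on $\Omega$ that is not locally discrete, with law
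$Q$ and $I(X;Y|Z)<\infty$. There is an $\alpha>0$ such that, for every
integer $m\ge1$, there are random variables $X_1,X_2,Y_1,Y_2,Z'$ on $\Omega$
with the following properties. Each triple $(X_i,Y_j,Z')$ has law $Q$. With
$W=(X_1,X_2,Y_1,Y_2)$, each $H(W|X_i,Y_j,Z')$ is finite, and
\[
\sum_{i,j\in\{1,2\}}(-1)^{i+j}\big(H(W|X_i,Y_j,Z')-I(X_i;Y_j|Z')\big)=\alpha m\log2.
\]
\end{thm}

A set of positive measure need not contain a rectangle of positive measure,
so $Q$ need not dominate a multiple of a nonatomic product law. The next
lemma finds a product structure in a sparse set of binary digits instead.
Its proof is in Appendix \ref{app:digits}. We identify $(0,1)$, equipped
with the Lebesgue measure $\lambda$, with $\{0,1\}^{\mathbb N}$ up to null
sets.

\begin{lem}\label{lem:digits}
Let $\nu=P_Z\otimes\lambda\otimes\lambda$, and let $B_0$ be a measurable set
of points $(z,s,t)$ with $\nu(B_0)>0$. There are an infinite set
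$J\subseteq\mathbb N$ and a set $B\subseteq B_0$ with $\nu(B)>0$ such that,
up to a null set, membership in $B$ does not depend on the digits of $s$
and $t$ in the positions $J$.
\end{lem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:nogo}]
We may assume that $X$ and $Y$ are real. Since $I(X;Y|Z)<\infty$, the
density $f=dQ/dQ^\circ$ exists. The set
\[
\mathcal N=\{(x,y,z):\ P_{X|z}(\{x\})=P_{Y|z}(\{y\})=0\}
\]
has $Q(\mathcal N)>0$. Hence $Q^\circ(\mathcal N\cap\{f\ge\epsilon\})>0$ for
some $\epsilon\in(0,1)$.

\emph{Step 1: a product component of $Q$.} Let $\kappa_X(z,\cdot)$ and
$\kappa_Y(z,\cdot)$ be the quantile functions of $P_{X|z}$ and $P_{Y|z}$.
The map $\Psi(z,s,t)=(\kappa_X(z,s),\kappa_Y(z,t),z)$ sends $\nu$ to
$Q^\circ$. On $B_0=\Psi^{-1}(\mathcal N\cap\{f\ge\epsilon\})$ it has a
measurable inverse, given by $s=P_{X|z}((-\infty,x])$ and
$t=P_{Y|z}((-\infty,y])$.

Take $B$ and $J$ from Lemma \ref{lem:digits}. Let $Q_1$ be the image of
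$\nu(\,\cdot\,|B)$ under $\Psi$, and let $\alpha=\epsilon\nu(B)\in(0,1)$.
Since $f\circ\Psi\ge\epsilon\one_B$, we can write
$Q=\alpha Q_1+(1-\alpha)Q_0$ for a probability measure $Q_0$. Split
$s=(s',s'')$ and $t=(t',t'')$ into the digits outside and inside $J$. Under
$\nu(\,\cdot\,|B)$, the variables $\Gamma=(z,s',t')$, $s''$ and $t''$ are
independent, and the last two are sequences of independent fair bits.

\emph{Step 2: the four variables.} On an auxiliary probability space, take
the following independent objects: an event $F$ of probability $\alpha$, a
copy of $\Gamma=(z,s',t')$, two sequences $a,b$ of independent fair bits,
and a triple $(X_0,Y_0,Z_0)\sim Q_0$. Let $\theta$ delete the first $m$
bits of a sequence, and put
\[
\xi_1=a,\qquad\xi_2=b,\qquad\zeta_1=a\oplus b,\qquad\zeta_2=(\theta a)\oplus b.
\]
Each pair $(\xi_i,\zeta_j)$ consists of two independent sequences of fair
bits. The three pairs with $(i,j)\ne(2,2)$ determine $(a,b)$. The pair
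$(\xi_2,\zeta_2)$ is equivalent to $(b,\theta a)$, so it misses exactly $m$
independent bits. Define
\[
(X_i,Y_j,Z')=\begin{cases}
\Psi\big(z,(s',\xi_i),(t',\zeta_j)\big) & \text{on }F,\\
(X_0,Y_0,Z_0) & \text{outside }F.
\end{cases}
\]
This is consistent, because the first coordinate does not depend on $j$ and
the second does not depend on $i$. The law of $(X_i,Y_j,Z',\one_F)$ is the
same for all $i,j$, and $(X_i,Y_j,Z')\sim Q$. In particular, the four mutual
informations cancel.

\emph{Step 3: the conditional entropies.} On $F$, the triple $(X_i,Y_j,Z')$
is almost surely equivalent to $(\Gamma,\xi_i,\zeta_j)$, and $(W,Z')$ is
equivalent to $(\Gamma,a,b)$. Outside $F$, each triple determines $W$. Also,
$F=\{X_1\ne X_2\}$ almost surely, since $a\ne b$ almost surely. Thus
$\one_F$ is a function of $W$, and Lemma \ref{lem:basic}(i) gives
\begin{align*}
H(W|X_i,Y_j,Z')&=H(\one_F|X_i,Y_j,Z')+H(W|X_i,Y_j,Z',\one_F)\\
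&=H(\one_F|X_i,Y_j,Z')+\one\{i=j=2\}\,\alpha m\log2.
\end{align*}
The first term is at most $\log2$ and does not depend on $i,j$. This proves
the formula.

\emph{Step 4: returning to $\Omega$.} Let $N=\{(X,Y,Z)\in\mathcal N\}$. It
contains no atom of $\PP$, since $p_{X|Z}>0$ at every atom. So
$(N,\PP(\,\cdot\,|N))$ carries a uniform random variable, and hence a random
variable with any prescribed law on a Polish space. On $N$, realize the
conditional law of the five variables given $(X_1,Y_1,Z')\in\mathcal N$.
Outside $N$, use $(X,X,Y,Y,Z)$. This has the required joint law, because
$F\subseteq\{(X_1,Y_1,Z')\in\mathcal N\}$ almost surely.
\end{IEEEproof}

Since $m$ is arbitrary, even a representation with bounded additive error is
impossible. Together, Theorems \ref{thm:ext} and \ref{thm:nogo} give an exact
characterization.

\begin{defn}
The law $Q$ of a triple on $\Omega$ is \emph{representable} if there are
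sets $\phi(X)$, one for each random variable, and a finitely additive
measure $\mu$ on the field they generate, with values in an extended line,
such that:
\begin{itemize}
\item $\phi((X,Y))=\phi(X)\cup\phi(Y)$ for all $X,Y$;
\item $\mu(\phi(X)\backslash\phi(Z))=H(X|Z)$ whenever $H(X|Z)<\infty$;
\item $\langle\mu((\phi(X)\cap\phi(Y))\backslash\phi(Z))\rangle=I(X;Y|Z)$ for
every triple with law $Q$.
\end{itemize}
\end{defn}

\begin{cor}\label{cor:char}
A law is representable if and only if it is locally discrete or has
$I(X;Y|Z)=\infty$. The pair $(\Gt,\HH^*)$ represents all these laws at once.
Every law of a triple on $\Omega$ is representable if and only if $\PP$ is
purely atomic.
\end{cor}
\begin{IEEEproof}
The first two claims follow from Corollary \ref{cor:dict}, Theorem
\ref{thm:nogo} and \eqref{eq:identity}. If $\PP$ is purely atomic, every
triple is locally discrete. Otherwise, let $X,Y$ vanish on the atoms and be
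independent and uniform on $(0,1)$ on the rest of $\Omega$, and let $Z$ be
constant. This triple is not locally discrete, and $I(X;Y)\le\log2$.
\end{IEEEproof}

The obstruction concerns all the triples with a given law. A particular
family of continuous random variables may still have a diagram. The first
part of the next proposition shows that four variables, as in Example
\ref{ex:gauss}, are the fewest that can fail. The second part applies, for
instance, to any nondegenerate Gaussian process.

\begin{prop}\label{prop:fixed}
\begin{enumerate}
\item[(a)] For any three random variables $X_1,X_2,X_3$, there is a real
signed measure on their Venn diagram that gives every finite
$I(X_S;X_T|X_R)$, where $R,S,T\subseteq[3]$.
\item[(b)] Let $\mathcal Z$ be a set of real random variables with nonatomic
laws. Suppose each finite $T\subseteq\mathcal Z$ has a joint density $f_T$
with respect to the product of its marginals. Then $\HH$ extends from $\Gfin$
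to a real finitely additive measure on $\Gall$ that gives every finite
$I(X;Y|Z)$ for which the triple either is locally discrete or consists of
disjoint finite subsets of $\mathcal Z$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
(a) We use the chain rule $I(X;Y,Y'|Z)=I(X;Y|Z)+I(X;Y'|Y,Z)$, which holds in
$[0,\infty]$ for arbitrary random variables \cite{gray}. It writes each
$I(X_S;X_T|X_R)$ as a sum of terms $H(X_i|X_j,X_k)$, $I(X_i;X_j|X_k)$ and
$I(X_i;X_j)$ with distinct indices, and the corresponding set splits in the
same way. As the terms are nonnegative, it suffices to match those that are
finite.

By the chain rule, the difference $I(X_i;X_j)-I(X_i;X_j|X_k)$ is the same
for all pairs $\{i,j\}$ for which both terms are finite. Give the central
cell this value $c$, or $c=0$ if there is no such pair. Give the cell of the
pair $\{i,j\}$ the value $I(X_i;X_j|X_k)$ if this is finite, and otherwise
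$I(X_i;X_j)-c$ if that is finite. Give the cell of $i$ alone the value
$H(X_i|X_j,X_k)$ if this is finite. Give the remaining cells the value $0$.

(b) In \eqref{eq:h}, use $h_S=g_S+\gamma(\bar S)$ instead, where
$\gamma(\bar T)=-\log f_T-g_T$ for $T\subseteq\cS\cap\mathcal Z$, and
$\gamma=0$ on other sets. Here $f_T$ is evaluated at the value of $T$. The
definition is unambiguous, because the hypothesis gives
$\bar T\cap\mathcal Z=T$ almost surely. Choose $\Omega_\cS$, of probability
at least $1-1/n$, so that all the $h_S$ are bounded on it. The identity
\eqref{eq:cocycle} still holds, and it is all that the proof of Theorem
\ref{thm:ext} uses for $\Gfin$ and for locally discrete triples. For
disjoint $R,S,T\subseteq\cS\cap\mathcal Z$, the integrand in
\eqref{eq:delta} is now
$\log(f_{R\cup S\cup T}f_R/(f_{R\cup S}f_{R\cup T}))$, the information
density. Pass to the limit as before, and project onto $\mathbb R$.
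\end{IEEEproof}

\section{Countable Additivity}

We now return to the original measure $\HH$. Let $p_1\ge p_2\ge\cdots$ be
the masses of the atoms of $\PP$, followed by zeros if there are only
finitely many. Our third main result is the following.

\begin{thm}\label{thm:ca}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\sum_kp_k=1$, and \eqref{eq:crit} holds.
\item[(b)] $\HH$ is countably additive on the field $\Gfin$.
\item[(c)] For every $A\in\sigma(\Gall)$, the series $\HH_{U;\mathbf V}(A)$
converges almost surely and is integrable, and $\HH$ is a finite countably
additive signed measure on $\sigma(\Gall)$.\footnote{One cannot allow all
measurable sets of tuples. Since $\chi_i(\Omega^2)=i$, the series for
$A=\Omega^2$ diverges on every probability space.}
\item[(d)] There are a measurable space, a countably additive signed measure
$\mu$ on it (possibly taking one infinite value), and measurable sets
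$\phi(X)$ indexed by the finite random variables, such that
$\mu(\phi(X_1)\cup\cdots\cup\phi(X_n))=H(X_1,\ldots,X_n)$ for all $n$ and all
$X_1,\ldots,X_n$.
\end{enumerate}
\end{thm}

The minimum in \eqref{eq:crit} lies between $p_k/\log(k+1)$ and $p_k/\log2$.
So, on a purely atomic space, $\sum_k2^kp_k<\infty$ is sufficient and
$\sum_k2^kp_k/\log(k+1)<\infty$ is necessary.

\begin{example}
For $p_k=(1-r)r^{k-1}$, the minimum is a constant multiple of $p_k$ for all
large $k$. Thus entropy is a countably additive signed measure exactly when
$r<1/2$. It fails to be one on the space obtained by tossing a fair coin
until the first head, although every random variable there has at most two
bits of entropy. Every Poisson distribution satisfies \eqref{eq:crit}.
\end{example}

We first compute the measures of the cells of a discrete random variable
$W$, whose values $w$ have probabilities $q_w>0$. For a nonempty finite set
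$b$ of values, let $C(b)$ be the set of tuples whose $W$-values form exactly
the set $b$. Let $C(w,b)$ consist of those tuples in $C(b)$ whose first entry
has value $w$. Note that
\[
C(b)=\G(W\in b)\,\backslash\bigcup_{x\in b}\G(W\in b\backslash\{x\})\in\Gfin.
\]

\begin{prop}\label{prop:cells}
Let $W(u)=w\in b$. Then $(-1)^{|b|}\HH_{u;\mathbf V}(C(w,b))\ge0$, and
$\HH_u(C(w,\{w\}))=\log q_w$. For $|b|\ge2$,
\begin{align}
(-1)^{|b|}\HH_u(C(w,b))&=\int_0^\infty e^{-tq_w}\prod_{x\in b\backslash\{w\}}(1-e^{-tq_x})\,\frac{dt}{t},
\label{eq:cellu}\\
(-1)^{|b|}\HH(C(b))&=\int_0^\infty\prod_{x\in b}(1-e^{-tq_x})\,\frac{dt}{t^2}.
\label{eq:cell}
\end{align}
\end{prop}
\begin{IEEEproof}
As in the appendix of \cite{li}, the sum defining $\chi_i(C(w,b))$ factors
over the values in $b$. With $K_x=\{l\le i:W(v_l)=x\}$, it equals
\[
-\Big(\sum_{S\subseteq K_w}(-1)^{|S|}\Big)\prod_{x\in b\backslash\{w\}}\ \sum_{\emptyset\ne S\subseteq K_x}(-1)^{|S|}
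=(-1)^{|b|}\one\{K_w=\emptyset\}\prod_{x\in b\backslash\{w\}}\one\{K_x\ne\emptyset\}.
\]
This gives the sign. The case $b=\{w\}$ is Proposition \ref{prop:dis}. For
$|b|\ge2$, write $\log(t_{i+1}/t_i)=\int_{t_i}^{t_{i+1}}dt/t$. Then
$(-1)^{|b|}\HH_{u;\mathbf v}(C(w,b))$ is the $dt/t$-measure of the times at
which every value in $b\backslash\{w\}$ has arrived and $w$ has not. The
values arrive as independent Poisson processes, which gives
\eqref{eq:cellu}. Multiplying by $q_w$ and summing over $w\in b$, we obtain
$\int_0^\infty t^{-1}\frac{d}{dt}\prod_{x\in b}(1-e^{-tq_x})\,dt$. Integration
by parts gives \eqref{eq:cell}.
\end{IEEEproof}

Summing \eqref{eq:cell} over $b$ leads to the integral
\[
\Lambda(q)=\int_1^\infty\prod_k(2-e^{-tq_k})\,\frac{dt}{t^2}.
\]
The next lemma evaluates it up to constant factors. Its proof is in
Appendix \ref{app:series}.

\begin{lem}\label{lem:series}
Let $q_1\ge q_2\ge\cdots\ge0$ with $\sum_kq_k\le1$. Put
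$m_k=\min_{j\le k}q_j/\log(k-j+2)$ and $\Sigma=\sum_k2^km_k$. Then
$\Sigma/8\le\Lambda(q)\le c_0(1+\Sigma)$ for an absolute constant $c_0$.
\end{lem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ca}]
\emph{(a) implies (c).} Let $W$ be the index of the atom containing the
outcome, with $W=1$ on the remaining null set. Almost surely, $U$ and all the
labels of $\mathbf V$ are atoms. Whether a tuple belongs to a set
$A\in\sigma(\Gall)$ depends only on its first entry and on its set of
entries, since this is true of the generators. So, on tuples of atoms, $A$ is
a union of cells $C(w,b)$. Each $\chi_i$ vanishes on all but finitely many
cells, and it vanishes on all cells once $U$ has appeared among the labels.
Hence, almost surely, $\HH_{U;\mathbf V}(A)$ is the finite sum of the values
of its cells. By Proposition \ref{prop:cells},
\[
\sum_{w,b}\EE\big|\HH_{U;\mathbf V}(C(w,b))\big|
\le H(W)+\int_0^1\frac{e^t-1-t}{t^2}\,dt+\Lambda(p).
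\]
Here we used $\sum_{|b|\ge2}\prod_{x\in b}tp_x\le e^t-1-t$ for $t\le1$.
Condition \eqref{eq:crit} gives $p_k=O(2^{-k}\log(k+1))$, so $H(W)<\infty$.
Lemma \ref{lem:series} gives $\Lambda(p)<\infty$. By Fubini's theorem,
$\HH(A)$ is the sum of an absolutely summable family over the cells of $A$.
This proves (c).

\emph{(c) implies (b) and (d).} The first implication is immediate. For the
second, take $\phi=\Gt$ and $\mu=\HH$.

\emph{If (a) fails, then (b) fails.} There is a random variable $W$ with
values in $\mathbb N$, all of positive probability, such that
$\Lambda(q)=\infty$. Indeed, if $\PP$ is purely atomic, take the index of the
atom and apply Lemma \ref{lem:series}. Otherwise, split the nonatomic part,
of mass $c>0$, into pieces of mass $c2^{-k}$, and use the atoms, if any, as
one more piece. For the sequence $c2^{-k}$ we have $m_k\ge c2^{-k}$, so
$\Sigma=\infty$. An additional piece can only increase $\Lambda$.

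Restricting \eqref{eq:cell} to $t\ge1$, we obtain
\begin{equation}
\sum_{b\supseteq\{1,2\}}|\HH(C(b))|\ge\frac{(1-e^{-q_1})(1-e^{-q_2})}{4}\,\Lambda(q)=\infty.
\label{eq:diverge}
\end{equation}
The sets $C(b)$ form a countable partition of $\G(\Omega)$ within $\Gfin$. If
(b) held, then $\sum_b\HH(C(b))$ would converge in every order, and hence
absolutely. This contradicts \eqref{eq:diverge}.

\emph{If (a) fails, then (d) fails.} Keep the same $W$, let
$X_0=\one\{W=1\}$, and suppose that $\phi$ and $\mu$ are as in (d). Fix
$n\ge2$. For $r\subseteq[n+1]$, let $W_r$ be obtained from $\min(W,n+1)$ by
merging the values in $r$. Consider a tuple on which $\min(W,n+1)$ takes
exactly the set of values $b$. It lies in $\Gt(W_r)$ if and only if $|b|\ge2$
and $b\not\subseteq r$. Hence the sets $C(b)$ with
$\{1,2\}\subseteq b\subseteq[n]$ are distinct cells of the Venn diagram of
$\Gt(X_0)$ and the sets $\Gt(W_r)$. They all lie inside $\Gt(X_0)$.

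By inclusion-exclusion, the measure of such a cell is determined by the
measures of the unions, which are the joint entropies. So the corresponding
cells of the diagram of $\phi(X_0)$ and the sets $\phi(W_r)$ are disjoint
subsets of $\phi(X_0)$ with measures $\HH(C(b))$. Letting $n\to\infty$ and
using \eqref{eq:diverge}, we find that $\mu$ has infinite total variation on
$\phi(X_0)$. But $\mu(\phi(X_0))=H(X_0)$ is finite, and by the Hahn
decomposition a signed measure has finite variation on every set of finite
measure. This is a contradiction.
\end{IEEEproof}

On a purely atomic space, countable additivity can fail only through the
averaging over $u$.

\begin{prop}\label{prop:pointwise}
If $\PP$ is purely atomic and $u$ is an atom, then $\HH_u$ is a finite
countably additive signed measure on $\sigma(\Gall)$.
\end{prop}
\begin{IEEEproof}
Let $W$ be the index of the atom, and let $w=W(u)$. By Proposition
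\ref{prop:cells},
\[
\sum_{b\ni w}\EE\big|\HH_{u;\mathbf V}(C(w,b))\big|
=-\log p_w+\int_0^\infty e^{-tp_w}\Big(\prod_{x\ne w}(2-e^{-tp_x})-1\Big)\frac{dt}{t}.
\]
The product is at most $\exp(\sum_x\min(1,tp_x))$. This is at most $e^t$, and
it is $e^{o(t)}$ as $t\to\infty$ by dominated convergence. So the integral is
finite, and we conclude as in the proof that (a) implies (c).
\end{IEEEproof}

\appendices

\section{Proof of Lemma \ref{lem:digits}}\label{app:digits}

Let $\sigma_k$ and $\tau_k$ flip the $k$-th digit of $s$ and of $t$,
respectively. These maps are commuting involutions that preserve $\nu$. Every
measurable set $C$ can be approximated in measure by sets that depend only on
$z$ and finitely many digits. Hence $\nu(C\triangle\sigma_kC)$,
$\nu(C\triangle\tau_kC)$ and $\nu(C\triangle\sigma_k\tau_kC)$ tend to $0$ as
$k\to\infty$. We can therefore choose $k_1<k_2<\cdots$ successively so that
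the sets
\[
B_l=B_{l-1}\cap\sigma_{k_l}B_{l-1}\cap\tau_{k_l}B_{l-1}\cap\sigma_{k_l}\tau_{k_l}B_{l-1}
\]
satisfy $\nu(B_{l-1}\backslash B_l)\le2^{-l-1}\nu(B_0)$. The set $B_l$ is
invariant under $\sigma_{k_i}$ and $\tau_{k_i}$ for all $i\le l$.

Let $B=\bigcap_lB_l$ and $J=\{k_1,k_2,\ldots\}$. Then
$\nu(B)\ge\nu(B_0)/2$, and $B$ is invariant under all the flips in $J$. Fix
$z$ and the digits outside $J$. The resulting section of $B$ is unchanged when
finitely many of the remaining digits are changed, so it has measure $0$ or
$1$ by Kolmogorov's zero-one law. The claim follows from Fubini's theorem.

\section{Proof of Lemma \ref{lem:series}}\label{app:series}

Write $\Pi(t)=\prod_k(2-e^{-tq_k})$. Indices with $q_k=0$ contribute to
neither $\Pi$ nor $\Sigma$, and we ignore them.

We start with the lower bound. Let $\theta_k=2/m_k$, which is at least
$2\log2>1$. For $t\ge\theta_k$ and $j\le k$, we have
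$e^{-tq_j}\le(k-j+2)^{-2}$. Hence $\sum_{j\le k}e^{-tq_j}<1$, and
\[
\Pi(t)\ge2^k\Big(1-\frac12\sum_{j\le k}e^{-tq_j}\Big)\ge2^{k-1}.
\]
Summing a geometric series, we get
$\sum_k2^k\one\{t\ge\theta_k\}\le4\Pi(t)$. Integrating against $dt/t^2$ gives
$\Sigma/2\le4\Lambda(q)$.

For the upper bound, we first estimate, for $d\ge1$,
\[
J_d=2^{-d}\int_0^\infty(1-e^{-s})\big((2-e^{-s})^d-1\big)\frac{ds}{s^2}.
\]
For $s\le1$, we have $(2-e^{-s})^d-1\le d\,s\,(2-e^{-1})^{d-1}$. So this range
contributes at most $d(1-1/(2e))^{d-1}$. For $s\ge1$, the integrand, including
the factor $2^{-d}$, is at most $s^{-2}\exp(-de^{-s}/2)$. Splitting at
$s_0=\max(1,\frac12\log d)$ shows that this range contributes at most
$e^{-\sqrt d/2}+1/s_0$. Hence $J_d\le c_1/\log(d+2)$ for an absolute constant
$c_1$.

Now let
\[
\rho(b)=\int_1^\infty\prod_{i\in b}(1-e^{-tq_i})\frac{dt}{t^2},\qquad
\Lambda_n=\sum_{b\subseteq[n]}\rho(b).
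\]
Then $\rho(\emptyset)=1$, $\Lambda_n\le2^n$, and $\Lambda_n$ increases to
$\Lambda(q)$. For each $k$, fix an index $j=j(k)$ that attains the minimum in
$m_k$, and put $d=k-j$. For a nonempty $b\subseteq[n]$, let $k=\max b$,
$b'=b\backslash\{k\}$ and $l=\max b'$, with $l=0$ if $b'$ is empty. We divide
the sets $b$ into two classes.

First consider the sets with $l\ge j$. Bound the factors with $i<j$ by $1$,
and the other factors by $1-e^{-tq_j}$. For fixed $k$, these sets contribute
at most
\[
2^{j-1}\int_0^\infty(1-e^{-tq_j})\big((2-e^{-tq_j})^d-1\big)\frac{dt}{t^2}
=2^{k-1}q_jJ_d\le c_12^km_k.
\]

Next consider the sets with $l<j$. Let $\delta=\frac15\,2^{-(k-l)/2}$. Since
$1-e^{-tq_k}\le\delta$ for $t\le\delta/q_k$, we have
\[
\rho(b)\le\delta\rho(b')+q_k/\delta.
\]
For fixed $b'$, the sum of $\delta$ over $k>l$ is at most
$1/(5(\sqrt2-1))<1/2$. So the first terms contribute at most $\Lambda_n/2$ in
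total. For fixed $k$ and $l$, there are at most $2^l$ choices of $b'$. So, for
fixed $k$, the second terms contribute at most
\[
5q_k\sum_{l=0}^{j-1}2^l\,2^{(k-l)/2}\le13\cdot2^k\,2^{-d/2}q_j\le13\cdot2^km_k,
\]
where we used $q_k\le q_j$ and $2^{d/2}\ge\log(d+2)$.

Altogether, $\Lambda_n\le1+(c_1+13)\Sigma+\Lambda_n/2$. Since $\Lambda_n$ is
finite, we have $\Lambda_n\le2+2(c_1+13)\Sigma$. Letting $n\to\infty$
completes the proof.

\end{document}
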